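\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\def\N{{\mathcal N}}
\def\D{{\mathcal D}}
\def\I{{\mathcal I}}
\def\E{{\mathbf E}}
\def\EE{{\mathbb E}}
\def\p{{\mathbf p}}
\def\ii{{\mathrm i}}
\def\eps{\varepsilon}

\title[Increasing trees and the symmetric exclusion process]{Increasing trees and sharp asymptotics for the open symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The steady state of the symmetric exclusion process between two reservoirs can be read on a binary tree grown by random insertions.
We use this tree to find an asymptotic formula for the probability of each single state, and to determine the R\'enyi entropies of all orders $\lambda\ne1$ up to $o(1)$.
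\end{abstract}

\maketitle

\section*{Introduction}

The {\em Symmetric Simple Exclusion Process} (SSEP) describes particles moving on $n$ sites of a line, at most one per site, between two reservoirs of densities $\rho_1$ and $\rho_0$.
Its steady state $\mu_n$ is known exactly, through the Matrix Ansatz \cite{DEHP} and through tableaux \cite{CW1,CW2}.
These formulas are large sums, and they do not tell us the size of $\mu_n(\eta)$ for a given state $\eta$.
The exponential order was found by Derrida, Lebowitz and Speer \cite{DLS1}, and a first correction was computed formally, for slowly varying profiles, by Derrida and Retaux \cite{DR}.
For densities $1$ and $0$, the problem is to estimate the number of permutations with a given excedance set.
Clark and Ehrenborg \cite{CE} raised it for sets $\{1,\dots,k\}$, and this case was solved in \cite{ALN} when $k/n$ stays away from $0$ and $1$.
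A related problem, studied by Wood, Blythe and Evans \cite{WBE1,WBE2}, is to find the R\'enyi entropies
$$R_\lambda=\frac1{1-\lambda}\log\sum_\eta\mu_n(\eta)^\lambda$$
of an open exclusion process. They solved it for $\lambda=2$ in the totally asymmetric case.
As far as we know, the first problem is open for a general state, and the second is open for the SSEP at every order $\lambda\neq1$.

Our aim is to solve both problems.
We start from the idea of Aval, Boussicault and Dasse-Hartaut \cite{ABD}: a staircase tableau hides a binary tree, which grows by insertion at its leaves and carries the boundary parameters as labels.
In this tree, the number of leaves that wait for an insertion is a random walk with explicit weights, which we are able to estimate sharply.

There are two sections.
Section~\ref{sec:tree} describes the steady state with trees and proves a Gaussian estimate for the walk.
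Section~\ref{sec:app} contains the applications. For all reservoir densities, including $0$ and $1$, we obtain:
\begin{itemize}
\item a formula for $\mu_n(\eta)$ with relative error $O(d^{-1/2})$, uniformly in $n$ and $\eta$, where $d=\lfloor n/2\rfloor$ if the densities lie in $(0,1)$, and $d$ is the side of the Durfee square of $\eta$ if they are $1$ and $0$ (Theorem~\ref{thm:state});
\item the value of $R_\lambda$ up to $o(1)$ for every real $\lambda>0$, $\lambda\ne1$, which differs from the local equilibrium value by a term of order $n$ (Theorem~\ref{thm:renyi});
\item a closed formula for $\lambda=2$, and the asymptotic probability that two random permutations have the same excedance set (Proposition~\ref{prop:two}).
\end{itemize}

\section{The steady state and increasing trees}
\label{sec:tree}

\subsection{Labeled increasing trees}

We fix $0\le\rho_0<\rho_1\le1$ and put $\Delta=\rho_1-\rho_0$.
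The opposite order follows by reflection, and equal densities give a product measure.

\begin{defi}
The {\em SSEP} of size $n$ is the following Markov chain on $\{0,1\}^n$.
The contents of two adjacent sites are exchanged at rate $1$.
At rate $1$, the content of site $1$ (resp.\ $n$) is replaced by an independent Bernoulli variable of mean $\rho_1$ (resp.\ $\rho_0$).
We denote its stationary distribution by $\mu_n$, and we put $Z(\eta)=(n+1)!\,\mu_n(\eta)$.
\end{defi}

In the notation of \cite{ABD,CW2}, this is the case $q=1$, $\alpha=1-\gamma=\rho_1$, $\delta=1-\beta=\rho_0$.
We write $w_1(\rho)=\rho$ and $w_0(\rho)=1-\rho$.

\begin{defi}
An {\em increasing tree} of size $n+1$ is grown from a node $1$ with two leaves.
For $i=1,\dots,n$, one of the $i+1$ leaves is replaced by a node $i+1$ with two leaves.
For $j\le n$, we let $\tau_j=1$ (resp.\ $\xi_j=1$) if the right (resp.\ left) child of $j$ in the final tree is a node, and $\tau_j=0$ (resp.\ $\xi_j=0$) otherwise. We put
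$$\eps_j=\tau_j+\xi_j-1,\qquad y_i=1+\eps_1+\dots+\eps_i .$$
\end{defi}

\begin{prop}\label{prop:tree}
Choose one of the $(n+1)!$ increasing trees uniformly. Label each node $j\le n$ independently by a Bernoulli variable $\eta_j$ of mean $\rho_{\tau_j}$.
Then $\eta$ has law $\mu_n$, and
\begin{equation}\label{eq:Z}
Z(\eta)=\sum_{\substack{\tau,\xi\in\{0,1\}^n\\ y_n=1}}\ \prod_{j=1}^n w_{\eta_j}(\rho_{\tau_j})\ \prod_{i=1}^{n-1}\max(y_i,0).
\end{equation}
\end{prop}

\begin{proof}
After the insertion of node $i$, exactly $y_i$ leaves are waiting to be replaced, and node $i+1$ may take any of them.
So the number of trees with given $(\tau,\xi)$ is $y_1\cdots y_{n-1}$ if all $y_i$ are positive and $y_n=1$, and it is zero otherwise.
The right side of (\ref{eq:Z}) is therefore $(n+1)!$ times the probability of the labeling $\eta$.

Let $D'$ and $E'$ be the matrices indexed by positive integers whose nonzero entries are $D'_{y,y}=E'_{y,y}=y$, $D'_{y,y+1}=y+1$ and $E'_{y+1,y}=y$.
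They record the steps with $\tau_j=1$ and $\tau_j=0$, and they satisfy $D'E'-E'D'=D'+E'$, $\langle1|E'=\langle1|$ and $D'|1\rangle=|1\rangle$.
Put $D=\rho_1D'+\rho_0E'$ and $E=(1-\rho_1)D'+(1-\rho_0)E'$.
The right side of (\ref{eq:Z}) is $\langle1|\prod_j(\eta_jD+(1-\eta_j)E)|1\rangle$, and we have
$$DE-ED=\Delta(D+E),\quad \langle1|(\alpha E-\gamma D)=\Delta\langle1|,\quad(\beta D-\delta E)|1\rangle=\Delta|1\rangle .$$
By the Matrix Ansatz \cite{DEHP}, these three relations imply that the matrix products are proportional to $\mu_n$.
\end{proof}

\begin{rem}
Growth at the leaves and independent labels are the two features that we take from \cite{ABD,ABN}.
We read the state in the order of insertion, and not along the border of a tableau.
The count of trees by the heights $y_i$ goes back to Fran\c con and Viennot \cite{FV}, and sums over a hidden walk also appear in \cite{ED,Bryc}.
\end{rem}

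\subsection{The tilted walk}

For real $s$ and $\nu\in\{0,1\}$, we put
$$x(s)=\frac1{1+e^{-s}},\qquad F(s)=\rho_0+\Delta\,x(s),\qquad V_\nu(s)=\log\frac{w_\nu(F(s))}{x(s)(1-x(s))},$$
so that $e^{V_\nu(s)}=\sum_{\tau,\xi\in\{0,1\}}w_\nu(\rho_\tau)e^{s(\tau+\xi-1)}$.
Given real numbers $\phi_1>\dots>\phi_n$, we write $t_i=\phi_i-\phi_{i+1}$ for $i<n$, and $t_n=1$.

\begin{defi}
The {\em action} of a state $\eta$ is the function
$$\Phi_\eta(\phi)=\sum_{j=1}^nV_{\eta_j}(\phi_j)+\sum_{i=1}^{n-1}(t_i-1-\log t_i).$$
The {\em tilted law}, with expectation $\E$, makes the pairs $(\tau_j,\xi_j)$ independent, with probabilities proportional to $w_{\eta_j}(\rho_{\tau_j})e^{\phi_j\eps_j}$.
\end{defi}

Under this law $\tau_j$ and $\xi_j$ are independent, $\xi_j$ has mean $x(\phi_j)$, and $\eps_j$ has mean $V'_{\eta_j}(\phi_j)$ and variance $V''_{\eta_j}(\phi_j)$.
The variable $\tau_j$ is either constant or has odds $e^{\phi_j}w_{\eta_j}(\rho_1)/w_{\eta_j}(\rho_0)$. Hence
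\begin{equation}\label{eq:V}
|V_\nu'(s)|\le1,\qquad \tfrac14e^{-|s|}\le V_\nu''(s)\le Ce^{-|s|}.
\end{equation}
Throughout the paper, $C$ denotes constants that may depend on the densities and on the fixed parameters of a statement, but never on $n$, $\eta$ or $\phi$.

\begin{lem}\label{lem:tilt}
Let $S=\eps_1+\dots+\eps_n$ and $\psi(u)=\max(u,0)\,e^{1-u}$, which takes values in $[0,1]$. For every $\phi$,
$$Z(\eta)=e^{\Phi_\eta(\phi)}\,G,\qquad\text{where}\quad G=\E\Big[\mathbf 1_{S=0}\prod_{i<n}\psi(t_iy_i)\Big].$$
\end{lem}

\begin{proof}
In (\ref{eq:Z}), write $\max(y_i,0)=t_i^{-1}e^{t_iy_i-1}\psi(t_iy_i)$.
When $S=0$, summation by parts gives $\sum_{i<n}t_iy_i=\sum_{i<n}t_i+\sum_j\phi_j\eps_j$.
\end{proof}

For positive $\sigma=(\sigma_1,\dots,\sigma_n)$, let $M[\sigma]$ be the matrix of the quadratic form
$\sum_j\sigma_j\omega_j^2+\sum_{i<n}t_i^{-2}(\omega_i-\omega_{i+1})^2$.
It is the Hessian of $\Phi_\eta$ when $\sigma_j=V''_{\eta_j}(\phi_j)$.
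We put $J[\sigma]=\det M[\sigma]\prod_{i<n}t_i^2$.
The matrix-tree theorem, applied to a path whose vertices are all joined to a root, gives
\begin{equation}\label{eq:J}
J[\sigma]=\sum_{k\ge0}\ \sum_{j_0\le i_1<j_1\le\dots\le i_k<j_k}\sigma_{j_0}\,t_{i_1}^2\,\sigma_{j_1}\cdots t_{i_k}^2\,\sigma_{j_k}.
\end{equation}
We call $i_1,\dots,i_k$ the {\em cuts} of a term of this sum.

\subsection{The Gaussian estimate}

\begin{defi}
Suppose that $\phi_1\ge1$ and $\phi_n\le-1$. Define $m$ by $\phi_m\ge0>\phi_{m+1}$, and put $H=1/t_m$.
We say that $\phi$ is {\em $K$-regular} if
\begin{itemize}
\item[(R1)] $t_i\le K\min(1,e^{|\phi_i|}/H)$ for $1\le i\le n$;
\item[(R2)] $t_i\le Kt_j$ whenever $j\le i\le m$ or $m\le i\le j$.
\end{itemize}
\end{defi}

In the rest of this section, $\phi$ is $K$-regular, and $0<\kappa\le1$ and $k\ge0$ are fixed.

\begin{lem}\label{lem:sums}
The following estimates hold.
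\begin{itemize}
\item[(i)] With $a_j=(1+|\phi_j|)^ke^{-\kappa|\phi_j|}$, we have $\sum_jt_ja_j\le C$ and $\sum_jt_j^{3/2}a_j\le CH^{-\kappa/2}$.
\item[(ii)] The sums of $e^{-\kappa|\phi_j|}$ over $j\le m$ and over $j>m$ lie between $H/C$ and $CH$.
\item[(iii)] Let $0<\sigma_j\le Ce^{-\kappa|\phi_j|}$ and $v=\sum_j\sigma_j$. Put $v_i=\sum_{j\le i}\sigma_j$ for $i\le m$, and $v_i=\sum_{j>i}\sigma_j$ for $i>m$. Then $t_iv_i\le Ce^{-\kappa|\phi_i|}$.
The terms of (\ref{eq:J}) with given cuts add up to at most $v\prod_l t_{i_l}^2v_{i_l}$, and $v\le J[\sigma]\le Cv$.
\end{itemize}
\end{lem}

\begin{proof}
Since $t_j\le K$, the first sum in (i) is bounded by comparison with an integral.
The second reduces to the first, with $\kappa/2$ in place of $\kappa$, because (R1) gives $t_j\le K(e^{|\phi_j|}/H)^\kappa$.

By (R2), for $i\le m$ and for $i\ge m$ respectively, we have
\begin{align*}
t_i\sum_{j\le i}e^{-\kappa\phi_j}&\le K\sum_{j\le i}t_je^{-\kappa\phi_j}\le K\int_{\phi_{i+1}}^\infty e^{-\kappa s}\,ds,\\
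t_i\sum_{j>i}e^{\kappa\phi_j}&\le K\sum_{j>i}t_{j-1}e^{\kappa\phi_j}\le K\int_{-\infty}^{\phi_i}e^{\kappa s}\,ds .
\end{align*}
This proves the bound on $t_iv_i$ and, for $i=m$, the upper bounds in (ii).
By (R1), the gaps $[\phi_{i+1},\phi_i]$ that meet $[-1,1]$ have length at most $C/H$.
So each of $[0,K]$ and $[-K,0)$ contains at least $H/C$ of the points $\phi_j$, which gives the lower bounds.

The cuts divide $\{1,\dots,n\}$ into intervals, and the corresponding terms of (\ref{eq:J}) add up to $\prod_lt_{i_l}^2$ times the product of the $\sigma$-masses of these intervals.
The interval just left of a cut $i\le m$, or just right of a cut $i>m$, has mass at most $v_i$. One interval remains, and its mass is at most $v$.
Hence $v\le J[\sigma]\le v\exp(\sum_it_i^2v_i)$, and we conclude by (i).
\end{proof}

Let $g_1,\dots,g_{n-1}$ be independent standard Gaussian variables, and let $\theta$ be real.
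We define $\omega$ by $\omega_{m+1}=\theta$ and $\omega_i-\omega_{i+1}=t_ig_i$, and we put $B_j=\omega_j-\theta$.
For a function $T$ of $(\theta,g)$, we write
$$\I(T)=\frac1{2\pi}\int_{\mathbb R}\E_g[T]\,d\theta .$$
The change of variables from $(\theta,g)$ to $\omega$ gives, for $\p\in\mathbb R^n$,
\begin{equation}\label{eq:gauss}
\I\Big(e^{\ii\,\p\cdot\omega-\frac12\sum_j\sigma_j\omega_j^2}\Big)=\frac{e^{-\frac12\p\cdot M[\sigma]^{-1}\p}}{\sqrt{2\pi J[\sigma]}} .
\end{equation}
By (R2), we also have
\begin{equation}\label{eq:B}
\operatorname{Var}B_j\le Ct_j(1+|\phi_j|).
\end{equation}

\begin{lem}\label{lem:A}
There is a function $A\ge0$ of $(\theta,g)$, depending only on $\phi$ and $K$, with the following properties.
\begin{itemize}
\item[(i)] If $\sigma_j\ge\frac14e^{-|\phi_j|}$ for all $j$, then $\exp(-\frac12\sum_j\sigma_j\omega_j^2)\le A$. If moreover $|\theta|\le\pi$, then $\exp(-2\sum_j\sigma_j\sin^2(\omega_j/2))\le A$.
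\item[(ii)] If $T$ depends only on $g$, then $\I(|\theta|^k|T|A)\le CH^{-(k+1)/2}\|T\|_2$.
\item[(iii)] $\I\big(A\sum_je^{-\kappa|\phi_j|}|\omega_j|^3\big)\le CH^{-(1+\kappa)/2}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q=\sum_je^{-|\phi_j|}B_j^2$ and $A=\exp(-\max(cH\theta^2-Q,0))$, where $c>0$ is small and depends only on $K$.
The quantity $\theta^2/\pi^2-B_j^2$ is at most $\omega_j^2/2$, and it is at most $2\sin^2(\omega_j/2)$ when $|\theta|\le\pi$.
So (i) follows from Lemma~\ref{lem:sums}(ii).

Next, $\int|\theta|^kA\,d\theta\le C((1+Q)/H)^{(k+1)/2}$.
Each moment of $Q$ is bounded, by Minkowski's inequality, (\ref{eq:B}) and Lemma~\ref{lem:sums}(i).
The Cauchy--Schwarz inequality then gives (ii).

Finally, the sum in (iii) is at most $C(H|\theta|^3+T)$, where $T=\sum_je^{-\kappa|\phi_j|}|B_j|^3$.
We have $\|T\|_2\le CH^{-\kappa/2}$ by (\ref{eq:B}) and Lemma~\ref{lem:sums}(i), and we apply (ii).
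\end{proof}

We shall use two standard facts. If $\zeta$ is centered and bounded by $2$, with variance $\sigma$, then
\begin{equation}\label{eq:char}
\big|\E\,e^{\ii u\zeta}-e^{-\sigma u^2/2}\big|\le C\sigma|u|^3\qquad(u\in\mathbb R).
\end{equation}
Also, a sum of independent variables of this kind, with total variance $v$, has third absolute moment at most $C(v^{3/2}+v)$ (Rosenthal's inequality).

We now put
$$X_i=t_i\Big(1+\sum_{j\le i}\eps_j\Big)-1\quad(i\le m),\qquad X_i=t_i\Big(1-\sum_{j>i}\eps_j\Big)-1\quad(m<i<n),$$
and $\bar X_i=\E X_i$. Thus $X_i=t_iy_i-1$ when $S=0$.
We have
$$\theta S+\sum_ig_iX_i=\sum_j\omega_j\eps_j+\sum_{i<n}(1-t_i^{-1})(\omega_i-\omega_{i+1}).$$
Taking the mean, with $\p=\nabla\Phi_\eta(\phi)$, we get
\begin{equation}\label{eq:p}
\p\cdot\omega=\theta\,\E S+\sum_ig_i\bar X_i .
\end{equation}

\begin{prop}\label{prop:key}
Let $\phi$ be $K$-regular and let $\eta$ be any state. Put $\sigma_j=V''_{\eta_j}(\phi_j)$ and $\p=\nabla\Phi_\eta(\phi)$. Then $G\le CH^{-1/2}$, and
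$$\Big|G-\I\Big(e^{\ii\,\p\cdot\omega-\frac12\sum_j\sigma_j\omega_j^2}\Big)\Big|\le CH^{-1/2}\Big(H^{-1/2}+\sum_i|\bar X_i|^3\Big).$$
\end{prop}

\begin{proof}
Let $\chi_j$ be the characteristic function of $\eps_j-\E\eps_j$.
Since $\eps_j+1$ is a sum of two independent Bernoulli variables, $|\chi_j(u)|\le\exp(-2\sigma_j\sin^2(u/2))$.
By Fourier inversion, (\ref{eq:V}) and Lemma~\ref{lem:sums}(ii), each of the independent sums $\sum_{j\le m}\eps_j$ and $\sum_{j>m}\eps_j$ takes any given value with probability at most $CH^{-1/2}$.
This proves the bound on $G$.
Each $X_i$ involves only one of these two groups of steps, so we also get $\E[\mathbf 1_{S=0}|X_i|^3]\le CH^{-1/2}\E|X_i|^3$.

Let $G'=\E[\mathbf 1_{S=0}\exp(-\frac12\sum_iX_i^2)]$.
The functions $\psi(1+u)$ and $e^{-u^2/2}$ take values in $[0,1]$ and differ by at most $C|u|^3$. Hence $|G-G'|\le CH^{-1/2}\sum_i\E|X_i|^3$.
By Lemma~\ref{lem:sums},
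$$\sum_i\E|X_i-\bar X_i|^3\le C\sum_it_i^3(v_i^{3/2}+v_i)\le C\sum_it_i^{3/2}e^{-|\phi_i|}\le CH^{-1/2}.$$
So $|G-G'|$ satisfies the required bound.

We now write $\mathbf 1_{S=0}=\frac1{2\pi}\int_{-\pi}^\pi e^{\ii\theta S}d\theta$ and $e^{-X_i^2/2}=\E_g\,e^{\ii g_iX_i}$. This gives
$$G'=\I\Big(\mathbf 1_{|\theta|\le\pi}\,e^{\ii\,\p\cdot\omega}\prod_j\chi_j(\omega_j)\Big).$$
Both $|\chi_j(\omega_j)|$ and $e^{-\sigma_j\omega_j^2/2}$ are at most $\exp(-2\sigma_j\sin^2(\omega_j/2))$, a number which is at least $e^{-1}$.
We replace the factors one at a time, using (\ref{eq:char}) and Lemma~\ref{lem:A}(i). For $|\theta|\le\pi$ we find
$$\Big|\prod_j\chi_j(\omega_j)-\prod_je^{-\sigma_j\omega_j^2/2}\Big|\le CA\sum_je^{-|\phi_j|}|\omega_j|^3 .$$
This contributes $O(1/H)$, by Lemma~\ref{lem:A}(iii).
The part $|\theta|>\pi$ of the Gaussian integral is at most $\I(|\theta|A)=O(1/H)$.
\end{proof}

\section{Asymptotic applications}
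\label{sec:app}

\subsection{A formula for $\mu_n(\eta)$}

For $\tau\in\{0,1\}$, let $I_\tau$ be the set of sites $j$ such that $w_{\eta_j}(\rho_\tau)>0$. We put
$$d=d(\eta)=\max_k\ \min\big(|I_1\cap[1,k]|,\ |I_0\cap(k,n]|\big).$$
If $0<\rho_0<\rho_1<1$, then $d=\lfloor n/2\rfloor$ for every state.
If $(\rho_1,\rho_0)=(1,0)$, then $d$ is the side of the Durfee square of the Ferrers diagram whose border is the word $\eta$.

\begin{thm}\label{thm:state}
If $d\ge1$, then $\Phi_\eta$ attains its minimum at a unique point $\phi$. Put $\sigma_j=V''_{\eta_j}(\phi_j)$. As $d\to\infty$, uniformly in $n$ and $\eta$, we have
\begin{equation}\label{eq:state}
\mu_n(\eta)=\frac{e^{\Phi_\eta(\phi)}}{(n+1)!\,\sqrt{2\pi J[\sigma]}}\,\big(1+O(d^{-1/2})\big),
\end{equation}
and $J[\sigma]$ lies between $d/C$ and $Cd$.
\end{thm}

\begin{proof}
The function $\Phi_\eta$ is strictly convex, and the $V_\nu$ are bounded below.
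On a sublevel set, the $t_i$ therefore stay in a compact subset of $(0,\infty)$.
Moreover $V_{\eta_j}(s)\to\infty$ as $s\to+\infty$ if $j\in I_1$, and as $s\to-\infty$ if $j\in I_0$. Both sets are nonempty.
So sublevel sets are compact, and there is a unique minimum.

Put $Y_0=1$ and $Y_i=1/t_i$ for $1\le i\le n$. The equation $\nabla\Phi_\eta=0$ reads
\begin{equation}\label{eq:EL}
Y_j-Y_{j-1}=V'_{\eta_j}(\phi_j),\qquad Y_0=Y_n=1 .
\end{equation}
In particular $|Y_j-Y_{j-1}|\le1$.
We have to show that $\phi$ is regular, with $H$ of order $d$.
Let $m$ be the number of $j$ such that $\phi_j\ge0$, and let $H=Y_m$.
Since $V'_{\eta_j}(\phi_j)=\E\tau_j+x(\phi_j)-1$, there is $c>0$, depending only on the densities, such that
\begin{equation}\label{eq:incr}
\begin{aligned}
c\,\mathbf 1_{j\in I_1}-e^{-\phi_j}&\le Y_j-Y_{j-1}\le\mathbf 1_{j\in I_1}&&(j\le m),\\
c\,\mathbf 1_{j\in I_0}-e^{\phi_j}&\le Y_{j-1}-Y_j\le\mathbf 1_{j\in I_0}&&(j>m).
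\end{aligned}
\end{equation}
The upper bounds give $H\le d+1$.

For $j<m$, the first line gives $Y_{j-1}\le Y_j(1+t_je^{-\phi_j})$, and we have $\sum_{j<m}t_je^{-\phi_j}\le\int_0^\infty e^{-s}ds=1$.
For $j\ge m+2$, the second line gives $Y_j\le Y_{j-1}(1+t_{j-1}e^{\phi_j})$, and we have $\sum_{j\ge m+2}t_{j-1}e^{\phi_j}\le1$. Hence
\begin{equation}\label{eq:mono}
Y_j\le e\,Y_i\qquad\text{if }\ 0\le j\le i<m\ \text{ or }\ m<i\le j\le n .
\end{equation}
It follows that $Y_j\le e(H+1)$ for all $j$, and then that
$$\sum_{j\le m}e^{-\phi_j}\le1+\sum_{j<m}Y_j\,t_je^{-\phi_j}\le1+e(H+1).$$
The sum $\sum_{j>m}e^{\phi_j}$ has the same bound.
We now add up the lower bounds in (\ref{eq:incr}). We find that $|I_1\cap[1,m]|$ and $|I_0\cap(m,n]|$ are both at most $C(H+1)$.
One of these two numbers is at least $d$. So $H\ge d/C$ when $d$ is large, and in particular $0<m<n$.

Condition (R2) now follows from (\ref{eq:mono}) and $Y_{m\pm1}\le2H$.
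Taking $j=0$ and $j=n$ in (\ref{eq:mono}), we get $t_i\le e$ for all $i$.
Next, $Y_{j\pm1}\le Y_j+1\le Y_je^{t_j}$. Going from $i$ to $m$, we obtain
$$H\le Y_i\,e^{|\phi_i|+e}\qquad(1\le i\le n).$$
This proves (R1). Since $Y_1\le2$ and $Y_n=1$, it also gives $\phi_1\ge1$ and $\phi_n\le-1$ for large $d$.

Thus $\phi$ is $K$-regular for a constant $K$.
By (\ref{eq:V}) and Lemma~\ref{lem:sums}, $J[\sigma]$ is of order $H$.
We have $\p=0$, and $\bar X_i=0$ by (\ref{eq:EL}).
Lemma~\ref{lem:tilt}, Proposition~\ref{prop:key} and (\ref{eq:gauss}) give (\ref{eq:state}).
\end{proof}

\begin{rem}
The minimum is found by running the recurrence (\ref{eq:EL}) with $\phi_{j+1}=\phi_j-1/Y_j$. Its only unknown is $\phi_1$, which is fixed by $Y_n=1$.
In the variables $F(\phi_j)$, the action is a discrete version of the functional of \cite{DLS1}.
The principle of a convex minimization followed by a Gaussian correction is that of Barvinok and Hartigan \cite{BH}.
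\end{rem}

\begin{rem}\label{rem:exc}
For densities $1$ and $0$ we have $V_1(s)=\log(1+e^s)$ and $V_0(s)=\log(1+e^{-s})$.
In this case $Z(\eta)$ counts the permutations of $\{1,\dots,n+1\}$ with excedance set $\{j:\eta_j=1\}$, as well as the permutation tableaux of the corresponding shape \cite{ES,CW1}.
The estimates of \cite{ALN}, and those of \cite{KLM} for the related poly-Bernoulli numbers, concern rectangles with bounded aspect ratio and rest on an explicit generating function.
Theorem~\ref{thm:state} applies to all shapes with a large Durfee square.
For the small example $\eta=1100$, the true value is $Z=31$ and the formula gives about $33.7$.
\end{rem}

\subsection{Study of $\sum_\eta\mu_n(\eta)^\lambda$}

We fix $\lambda>0$ and put
$$\N(\rho)=\big(\rho^\lambda+(1-\rho)^\lambda\big)^{1/\lambda},\qquad r=\frac1\Delta\int_{\rho_0}^{\rho_1}\frac{d\rho}{\N(\rho)} .$$
We define a profile $f$ on $[0,1]$ by $\int_{f(u)}^{\rho_1}d\rho/\N(\rho)=\Delta ru$, and we consider on $(0,1)$ the linear equation
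\begin{equation}\label{eq:W}
W''+\lambda\Delta^2r^2\,\big(f(1-f)\big)^{\lambda-2}\,\N(f)^{2-2\lambda}\,W=0 .
\end{equation}

\begin{thm}\label{thm:renyi}
Equation (\ref{eq:W}) has a unique solution such that $W(u)\sim u$ as $u\to0$. This solution has a finite positive limit $\D_\lambda$ at $u=1$, and as $n\to\infty$,
\begin{equation}\label{eq:renyi}
\sum_\eta\mu_n(\eta)^\lambda\sim\big(r^{n+2}\,\N(\rho_0)\,\N(\rho_1)\big)^{-\lambda}\ \D_\lambda^{(1-\lambda)/2}.
\end{equation}
For $\lambda\ne1$, this means that
$$R_\lambda=\frac{\lambda}{\lambda-1}\log\big(r^{n+2}\N(\rho_0)\N(\rho_1)\big)+\frac12\log\D_\lambda+o(1).$$
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:tilt} to all states with one and the same sequence $\phi$.
We write $N=n+2$, $\kappa=\min(\lambda,1)$ and $\ell_j=\min(j,n+1-j)$. The symbol $\asymp$ means equality up to bounded factors.

\smallskip
{\em Step 1: a product measure on states.} Let
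$$U=\frac1\lambda\log\big(e^{\lambda V_0}+e^{\lambda V_1}\big)=\log\frac{\N(F)}{x(1-x)},\qquad\Psi=\sum_jU(\phi_j)+\sum_{i<n}(t_i-1-\log t_i).$$
Let $\EE$ denote expectation when the $\eta_j$ are independent, and $\eta_j=\nu$ with probability $e^{\lambda(V_\nu-U)(\phi_j)}$. By Lemma~\ref{lem:tilt},
\begin{equation}\label{eq:sum}
\sum_\eta Z(\eta)^\lambda=e^{\lambda\Psi}\,\EE[G^\lambda].
\end{equation}
For the weights $e^{\lambda(V_\nu-U)}$, the mean of $V_\nu'$ is $U'$. Moreover $U''=\bar\sigma+\lambda\sigma^*$, where $\bar\sigma$ is the mean of $V''_\nu$ and $\sigma^*$ is the variance of $V'_\nu$. Explicitly,
\begin{equation}\label{eq:star}
\sigma^*=\Delta^2x^2(1-x)^2\,\big(F(1-F)\big)^{\lambda-2}\,\N(F)^{-2\lambda}.
\end{equation}
Since $F(1-F)\ge\Delta^2x(1-x)$, both $\sigma^*(s)$ and $U''(s)$ are at most $Ce^{-\kappa|s|}$.
Also $U(s)-|s|$ tends to $\log\N(\rho_1)$ at $+\infty$ and to $\log\N(\rho_0)$ at $-\infty$.
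Hence $U'(s)=\pm1+O(e^{-\kappa|s|})$ as $s\to\pm\infty$.

\smallskip
{\em Step 2: the choice of $\phi$.}
We have $\int_{\mathbb R}e^{-U}=r$. Define $\varphi$ on $(0,1)$ by $\int_{\varphi(u)}^\infty e^{-U}=ru$, so that $F(\varphi)=f$, and put $h=-1/\varphi'$. Then
\begin{equation}\label{eq:h}
h=e^{-U(\varphi)}/r,\qquad h'=U'(\varphi),\qquad h''=-U''(\varphi)/h .
\end{equation}
We have $h\asymp u(1-u)\asymp e^{-|\varphi|}$. At the two ends,
\begin{equation}\label{eq:ends}
\begin{aligned}
h(u)&\sim u,&\varphi(u)&=-\log\big(r\N(\rho_1)u\big)+o(1)&&(u\to0),\\
h(u)&\sim1-u,&\varphi(u)&=\log\big(r\N(\rho_0)(1-u)\big)+o(1)&&(u\to1).
\end{aligned}
\end{equation}
We define $\phi$ by
$$\frac1{t_i}=Nh\Big(\frac{i+1}N\Big)\quad(1\le i<n),\qquad\phi_{j}=\varphi\Big(\frac{j+1/2}N\Big)\quad\text{for }j=\lceil n/2\rceil .$$
Since $(1/h)''=O(h^{-3})$, the midpoint rule gives
\begin{equation}\label{eq:mid}
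t_i=\varphi\Big(\frac{i+1/2}N\Big)-\varphi\Big(\frac{i+3/2}N\Big)+O(\ell_i^{-3}),\qquad
\phi_j=\varphi\Big(\frac{j+1/2}N\Big)+O(\ell_j^{-2}).
\end{equation}
Thus $t_j\asymp1/\ell_j$ and $e^{-|\phi_j|}\asymp\ell_j/N$.
So $\phi$ is $K$-regular for large $n$, with $K$ fixed and $H\asymp\ell_m\asymp N$.

By (\ref{eq:h}), $h$ is the primitive of $U'(\varphi)$ that vanishes at $0$ and $1$.
For $1\le j\le n$, the mean value of $U'(\varphi)$ on $[j/N,(j+1)/N]$ is $U'(\phi_j)+O(\ell_j^{-1}(\ell_j/N)^\kappa)$.
For $j=0$ and $j=n+1$, it is $1+O(N^{-\kappa})$ and $-1+O(N^{-\kappa})$.
Therefore $1/t_i$ differs by $O((\ell_i/N)^\kappa)$ from $1+\sum_{j\le i}U'(\phi_j)$ if $i\le m$, and from $1-\sum_{j>i}U'(\phi_j)$ if $i\ge m$.
Writing $b_i=\EE\bar X_i$, we get
\begin{equation}\label{eq:b}
|b_i|\le C\ell_i^{-1}(\ell_i/N)^\kappa,\qquad\sum_ib_i^2\to0,\qquad\sum_jU'(\phi_j)=O(1).
\end{equation}

\smallskip
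{\em Step 3: the mean of $G^\lambda$.}
The variables $\zeta_j=V'_{\eta_j}(\phi_j)-U'(\phi_j)$ are independent, centered and bounded by $2$, with variances $\sigma^*(\phi_j)$.
We write $J[\bar\sigma]$ and $J[U'']$ for $J$ evaluated on the values of these functions at $\phi_1,\dots,\phi_n$. Both are of order $N$, by Lemma~\ref{lem:sums}. Let
$$\Gamma(\zeta)=\I\Big(e^{\ii\,\zeta\cdot\omega-\frac12\sum_j\bar\sigma(\phi_j)\omega_j^2}\Big).$$
We claim that $\EE|G-\Gamma(\zeta)|=o(N^{-1/2})$.

First, $\bar X_i-b_i$ is $\pm t_i$ times a sum of $\zeta_j$ whose variance is at most $C\ell_i(\ell_i/N)^\kappa$.
With (\ref{eq:b}), this gives $\EE|\bar X_i|^3\le C\ell_i^{-3/2}(\ell_i/N)^\kappa$, and the sum over $i$ tends to $0$.
By Proposition~\ref{prop:key}, we may thus replace $G$ by the Gaussian integral of that proposition.

Next, (\ref{eq:p}) gives $\p\cdot\omega=\zeta\cdot\omega+\theta\sum_jU'(\phi_j)+\sum_ib_ig_i$.
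The variables $\sigma_j-\bar\sigma(\phi_j)$ are independent, centered and $O(e^{-|\phi_j|})$, so that
$$\EE\Big|\sum_j\big(\sigma_j-\bar\sigma(\phi_j)\big)\omega_j^2\Big|\le C\big(N^{1/2}\theta^2+T\big),\qquad T=\Big(\sum_je^{-2|\phi_j|}B_j^4\Big)^{1/2}.$$
Here $\|T\|_2\to0$, by (\ref{eq:B}) and Lemma~\ref{lem:sums}(i).
By Lemma~\ref{lem:A}(i), the mean distance between the two integrands is at most
$$CA\Big(|\theta|+\Big|\sum_ib_ig_i\Big|+N^{1/2}\theta^2+T\Big).$$
The claim follows from Lemma~\ref{lem:A}(ii) and (\ref{eq:b}).

Both $\sqrt N\,G$ and $\sqrt N\,\Gamma(\zeta)$ are nonnegative and uniformly bounded. Hence $\EE[G^\lambda]=\EE[\Gamma(\zeta)^\lambda]+o(N^{-\lambda/2})$.
By (\ref{eq:gauss}),
$$\Gamma(\zeta)^\lambda=(2\pi J[\bar\sigma])^{(1-\lambda)/2}\,\Gamma(\sqrt\lambda\,\zeta).$$
In $\EE\,\Gamma(\sqrt\lambda\,\zeta)$, we replace each factor $\EE\,e^{\ii\sqrt\lambda\zeta_j\omega_j}$ by $e^{-\lambda\sigma^*(\phi_j)\omega_j^2/2}$.
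By (\ref{eq:char}) and Lemma~\ref{lem:A}, the error is $O(N^{-(1+\kappa)/2})$.
The resulting integral is $(2\pi J[U''])^{-1/2}$. We conclude that
\begin{equation}\label{eq:EG}
\EE[G^\lambda]\sim(2\pi)^{-\lambda/2}\,J[\bar\sigma]^{(1-\lambda)/2}\,J[U'']^{-1/2}.
\end{equation}

\smallskip
{\em Step 4: the determinants.}
Let $\sigma$ be one of the functions $\bar\sigma$ and $U''$, and put
$$\Lambda(u)=\sum_{k\ge0}\ \int_{0<a_0<\dots<a_{2k}<u}\ \prod_{l\text{ even}}\sigma(\varphi(a_l))\prod_{l\text{ odd}}h(a_l)^{-2}\ da .$$
By Lemma~\ref{lem:sums}(iii), the terms of (\ref{eq:J}) with $k$ cuts add up to at most $NC^{k+1}/k!$.
For $L\ge1$, the terms that have a cut with $\ell_i<N/L$ add up to at most $CN\sum_{\ell_i<N/L}t_i^2v_i\le CNL^{-\kappa}$.
For fixed $k$ and $L$, the other terms, divided by $N$, form a Riemann sum of a bounded continuous function.
Letting $n$ and then $L$ tend to infinity, we get $J[\sigma]/N\to\Lambda(1)$, and $0<\Lambda(1)<\infty$.

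Put $z(u)=1+\int_0^u\Lambda h^{-2}$. The series gives $\Lambda'=\sigma(\varphi)z$. In particular $z$ is finite on $(0,1)$, and $z(u)\to1$ as $u\to0$.
By (\ref{eq:h}), the function $W=hz$ satisfies
$$W''=\big(\sigma(\varphi)-U''(\varphi)\big)h^{-2}\,W .$$
By (\ref{eq:ends}), $W(u)\sim u$ at $0$, and $W(u)\to\Lambda(1)$ at $1$, since $z(u)\sim\Lambda(1)/(1-u)$ there.

For $\sigma=U''$ we get $W(u)=u$. For $\sigma=\bar\sigma$ we get equation (\ref{eq:W}), by (\ref{eq:star}) and (\ref{eq:h}).
The solution is unique, because a nonzero Wronskian would make the quotient of two solutions equivalent to $u$ unbounded near $0$. Hence
\begin{equation}\label{eq:dets}
J[U'']\sim N,\qquad J[\bar\sigma]\sim N\D_\lambda .
\end{equation}

\smallskip
{\em Step 5: the action.}
By (\ref{eq:h}), $-\log t_i=\log(N/r)-U(\varphi(\frac{i+1}N))$. Therefore
$$\Psi=(n-1)\log\frac N{re}+\Big(\phi_1+\frac{U(\phi_1)}2\Big)+\Big(-\phi_n+\frac{U(\phi_n)}2\Big)+\sum_{i<n}\delta_i,$$
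where $\delta_i=\frac12(U(\phi_i)+U(\phi_{i+1}))-U(\varphi(\frac{i+1}N))$.
The functions $U'$ and $U''$ are bounded and $\varphi''=O(h^{-2})$, so (\ref{eq:mid}) gives $\delta_i=O(\ell_i^{-2})$.

For fixed $i$, the error in the first formula of (\ref{eq:mid}) tends to $\frac1{i+1}-\log\frac{2i+3}{2i+1}$, by (\ref{eq:ends}).
By dominated convergence, for fixed $j$,
$$\phi_j=\log\frac N{r\N(\rho_1)}+c_j+o(1),$$
where $c_j$ is an absolute constant.
Consequently $\delta_i$ tends to the absolute constant $\frac12(c_i+c_{i+1})+\log(i+1)$, and
$$\phi_1+\frac{U(\phi_1)}2=\frac32\log\frac Nr-\log\N(\rho_1)+\frac32c_1+o(1).$$
The other end is symmetric, with $\rho_0$ in place of $\rho_1$.
By dominated convergence again, $\sum_i\delta_i$ tends to an absolute constant. Stirling's formula now gives
$$\frac{e^\Psi}{(n+1)!\,\sqrt{2\pi N}}\sim\frac{c}{r^N\,\N(\rho_0)\,\N(\rho_1)}$$
for an absolute constant $c>0$.
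With (\ref{eq:sum}), (\ref{eq:EG}) and (\ref{eq:dets}), this proves (\ref{eq:renyi}) up to a factor $c^\lambda$.
For $\lambda=1$ we have $\N=1$, $r=1$ and $\sum_\eta\mu_n(\eta)=1$, so $c=1$.
\end{proof}

\begin{rem}
Consider the product measure with the linear density profile.
The logarithm of its sum of $\lambda$-th powers grows like $n\frac\lambda\Delta\int_{\rho_0}^{\rho_1}\log\N$.
For $\lambda\ne1$, this is strictly larger than $-n\lambda\log r$, by Jensen's inequality.
So every R\'enyi entropy of order $\lambda\ne1$ detects the long-range correlations at leading order.
The Shannon entropy, which we do not treat here, agrees with local equilibrium at leading order \cite{Ba}; see \cite{DLS2,BD} for its next term.
The rate $r$ can be guessed by optimizing the functional of \cite{DLS1}, and Step 4 is a computation in the manner of Gelfand and Yaglom \cite{GY}.
\end{rem}

\subsection{A closed formula for $\sum_\eta\mu_n(\eta)^2$}

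\begin{prop}\label{prop:two}
Let $\lambda=2$, and define $\vartheta_0,\vartheta_1$ by $\sinh\vartheta_\tau=2\rho_\tau-1$. Then
$$r=\frac{\vartheta_1-\vartheta_0}{\sqrt2\,\Delta},\qquad\D_2=\tanh\vartheta_0\tanh\vartheta_1+\frac{\tanh\vartheta_1-\tanh\vartheta_0}{\vartheta_1-\vartheta_0}.$$
In particular, the probability that two independent uniform permutations of $\{1,\dots,n\}$ have the same excedance set is equivalent to
$$\frac{r^{-2n-2}}{\sqrt{1/r-1/2}},\qquad\text{with }\ r=\sqrt2\,\log(1+\sqrt2).$$
\end{prop}

\begin{proof}
Put $2f-1=\sinh\vartheta$. Then $\N(f)=\cosh\vartheta/\sqrt2$ and $df/\N(f)=d\vartheta/\sqrt2$.
This gives $r$, and shows that $\vartheta$ is an affine function of $u$.
In the variable $\vartheta$, equation (\ref{eq:W}) becomes $W''+2W/\cosh^2\vartheta=0$.
It has the solutions $\tanh\vartheta$ and $\vartheta\tanh\vartheta-1$, whose Wronskian is $1$, and the value of $\D_2$ follows.
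For densities $1$ and $0$ we have $\vartheta_1=-\vartheta_0=\log(1+\sqrt2)$ and $\tanh\vartheta_1=1/\sqrt2$.
We conclude by Remark~\ref{rem:exc} and Theorem~\ref{thm:renyi}, applied with $n-1$ sites.
\end{proof}

\begin{rem}
For permutations of $6$ letters, the exact probability is $44368/720^2\approx0.0856$, and the asymptotic formula gives about $0.0832$.
\end{rem}

\bigskip
\noindent
{\bf\large A further objective.}
Our proofs cover the standard coupling $\alpha+\gamma=\beta+\delta=1$ with the reservoirs.
Other couplings give different weights to the two extreme leaves of the tree, and for densities $1$ and $0$ an asymmetry $q$ replaces each height $y_i$ by its $q$-analogue.
We expect the method to extend to these couplings and to a weak asymmetry, but we have not proved this.

\end{document}
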